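\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin={25mm,25mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\p}{\partial}
\newcommand{\Vreg}{V_{\mathrm{reg}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kz}{kz}

\begin{document}

\title{Freeness of reflection multiarrangements by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Enomoto, Feigin and Yoshinaga proved that the arrangement of a complex
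reflection group is free for two families of invariant multiplicities, and they
found the exponents. Their proof rests on the representation theory of rational
Cherednik algebras. We give an elementary proof of the full statement.
Vector-valued quasi-invariants of the lowest degree satisfy a first order linear
system, and counting its solutions over all irreducible representations shows
that they form a basis. The freeness of the ring of quasi-invariants over the
invariants is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an irreducible finite complex reflection group acting in
$V\cong\C^N$, and let $\A$ be its arrangement of reflection hyperplanes. Write
$n_H$ for the order of the pointwise stabiliser of $H\in\A$, and fix a
$W$-invariant function $m\colon\A\to\Z_{\ge0}$. We study the modules of
logarithmic vector fields
$$
\widetilde D_m=D(\A,mn),\qquad D_m=D(\A,mn+1)
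$$
in the sense of K.~Saito \cite{Sa} and Ziegler \cite{Z}.

The freeness of $D_0$ is due to Saito for real groups and to Terao \cite{T80} in
general. For real groups, higher multiplicities were treated by Solomon and
Terao \cite{ST}, by Terao \cite{T}, and by Abe, Terao and Wakamiko \cite{ATW}.
Hoge, Mano, R\"ohrle and Stump \cite{HMRS} dealt with constant $m$ for
well-generated groups and for the groups $G(r,p,N)$. For the latter series there
are also integral formulas for bases \cite{FWY}.

The general case was settled by Abe, Enomoto, Feigin and Yoshinaga
\cite[Theorems 3.4, 3.11, 3.12]{AEFY}. They found isomorphisms
\begin{equation}\label{isoms}
\QQ_m(V)\cong\widetilde D_m,\qquad \Hom_W(V^*,Q_m)\cong D_m^W,
\end{equation}
where $Q_m$ and $\QQ_m(V)$ are the spaces of scalar and of $V$-valued
quasi-invariants, and deduced that both multiarrangements are free, with
exponents
\begin{equation}\label{exps}
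\exp\widetilde D_m=(c,\dots,c),\qquad \exp D_m=(c+b_1,\dots,c+b_N),\qquad
c=\frac1N\sum_{H\in\A}m_Hn_H .
\end{equation}
Moreover, $\widetilde D_m$ has a basis spanning the Knizhnik--Zamolodchikov (KZ)
twist $\Phi(V)=\kz_{-m}(V)$ of $V$, the module $D_m$ has an invariant basis, and
the $b_i$ are the degrees in which $\Phi(V)^*$ occurs in the coinvariant algebra.

The isomorphisms \eqref{isoms} are elementary, and the depth of the theorem lies
in the structure of quasi-invariants. These polynomials were introduced by
Chalykh and Veselov \cite{CV}. Their freeness over the invariants was conjectured
in \cite{FeiV}, proved for real groups in \cite{EG,BEG}, and proved for complex
groups by Berest and Chalykh \cite{BC}. The argument of \cite{AEFY} takes from
\cite{BC} the fact that $\QQ_m(V)$ is a standard module over the rational
Cherednik algebra. This depends on the semisimplicity of category $\mathcal O$
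at integer parameters, and so on the results of \cite{GGOR}. For $D_m$ it also
uses the additivity of KZ twists and a symmetry of fake degrees \cite{Op,BC} in
order to compute $\sum b_i$.

In this paper we prove all the above statements of \cite{AEFY} directly. The only
results on reflection groups that we quote are Chevalley's theorem and the
formula for the Jacobian of the basic invariants. We use no Cherednik or Hecke
algebras and no monodromy, and we do not need to know that Dunkl operators
commute.

The idea is to treat all irreducible $W$-modules $\sigma$ at once. Choose an
irreducible submodule $\sigma'$ in the lowest degree component of
$\QQ_m(\sigma)$. Dunkl operators annihilate it, and this places a copy of
$\sigma^*$ among the solutions of a linear system of rank $\dim\sigma'$. As
$\sigma$ varies, these copies fill all the room available. Hence
$\sigma\mapsto\sigma'$ is a permutation, and it follows that $\sigma'$ generates
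$\QQ_m(\sigma)$ freely (Section \ref{lowest}). The case $\sigma=V$ gives
$\widetilde D_m$. An averaging argument then gives $D_m$, with no need to compute
$\sum b_i$ (Section \ref{free}). In Section \ref{twist}, which plays no role in
the proof of freeness, we identify the permutation with the KZ twist.

Several ingredients are borrowed. The modules $\QQ_m(\sigma)$ and their stability
under Dunkl operators come from \cite{BC}, and the isomorphisms \eqref{isoms}
come from \cite{AEFY}; we include the short proofs. The relation between
quasi-invariants and KZ equations goes back to Felder and Veselov \cite{FV}, and
KZ twists go back to Opdam \cite{Op}. To our knowledge, the count in Proposition
\ref{count}, which replaces the representation theory, is new. The further
results of \cite{AEFY} on the primitive derivation and on Catalan arrangements
are not considered here.

\section{Preliminaries on vector fields and quasi-invariants}

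Let $S=SV^*=\C[x_1,\dots,x_N]$, and let $\Irr W$ be the set of irreducible
$W$-modules up to isomorphism. For $H\in\A$ let $\alpha_H\in V^*$ be a form with
kernel $H$, and let $W_H$ be the pointwise stabiliser of $H$, which is cyclic of
order $n_H\ge2$. We write $\Vreg$ for the complement of the hyperplanes and put
$$
k_H=m_Hn_H,\qquad \pi_H=1-\frac1{n_H}\sum_{w\in W_H}w\in\C W .
$$
Thus $\pi_H$ is an idempotent, $w\pi_Hw^{-1}=\pi_{wH}$ for $w\in W$, and the
polynomial $\alpha_H^{k_H}$ is $W_H$-invariant.

Let $\Der$ be the module of polynomial vector fields $L=\sum f_i\p_i$. The degree
of a homogeneous field is the degree of its coefficients $f_i$. By definition
$$
\widetilde D_m=\{L\in\Der\colon \alpha_H^{k_H}\mid L(\alpha_H)\ \ \forall H\},
\qquad
D_m=\{L\in\Der\colon \alpha_H^{k_H+1}\mid L(\alpha_H)\ \ \forall H\}.
$$
Both are $W$-stable graded $S$-modules of rank $N$.

For a $W$-module $\sigma$ we regard elements of $S\otimes\sigma$ as polynomial
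maps $\varphi\colon V\to\sigma$, with the diagonal action
$(w\varphi)(x)=w\,\varphi(w^{-1}x)$. The symbol $\pi_H\varphi$ refers to this
action, while $(1\otimes\pi_H)\varphi$ refers to the action on values. Since
$W_H$ fixes $H$ pointwise,
\begin{equation}\label{onH}
\pi_H\varphi=(1\otimes\pi_H)\varphi\quad\text{on } H .
\end{equation}
The spaces of scalar and of $\sigma$-valued \emph{quasi-invariants} are
$$
Q_m=\{f\in S\colon \alpha_H^{k_H}\mid\pi_Hf\ \ \forall H\},\qquad
\QQ_m(\sigma)=\{\varphi\in S\otimes\sigma\colon
\alpha_H^{k_H}\mid(1\otimes\pi_H)\varphi\ \ \forall H\}.
$$
These are the spaces considered in \cite{AEFY}, because $\pi_H$ is the sum of the
primitive idempotents of $\C W_H$ attached to the non-trivial characters. Both
are graded and $W$-stable. The first is an $S^W$-module. The second is an
$S$-module, and it contains $\prod_H\alpha_H^{k_H}\otimes\sigma$.

We will use two classical facts, for which we refer to \cite{LT}.
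\begin{itemize}
\item[(A)] The algebra $S^W$ is freely generated by homogeneous polynomials
$y_1,\dots,y_N$. The coinvariant algebra $S/(y_1,\dots,y_N)$ is the regular
$W$-module, and $S\cong S^W\otimes S/(y_1,\dots,y_N)$ as graded
$S^W\otimes\C W$-modules. Hence for $\tau\in\Irr W$ the $S^W$-module
$(S\otimes\tau)^W$ is free of rank $\dim\tau$. The degrees $b_i(\tau)$ of a
homogeneous basis are the degrees in which $\tau^*$ occurs in the coinvariant
algebra.
\item[(B)] The Jacobian $J=\det(\p_jy_i)$ is a non-zero scalar multiple of
$\prod_H\alpha_H^{n_H-1}$.
\end{itemize}

Finally, we introduce a $\C W$-valued $1$-form and a central element of $\C W$:
$$
\omega=\sum_{H\in\A}k_H\frac{d\alpha_H}{\alpha_H}\,\pi_H,\qquad
z=\sum_{H\in\A}k_H\pi_H .
$$
The form is equivariant, that is $w^*\omega=w\,\omega\,w^{-1}$ for $w\in W$. Let
$c_\sigma(m)$ be the scalar by which $z$ acts in $\sigma\in\Irr W$. Each $\pi_H$
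has rank one in $V$, so $c_V(m)$ is the number $c$ in \eqref{exps}.

\section{Quasi-invariants of the lowest degree}\label{lowest}

The Dunkl operators \cite{DO} are given by
$$
T_\xi\varphi=\p_\xi\varphi-\sum_{H\in\A}k_H\frac{\alpha_H(\xi)}{\alpha_H}\,
\pi_H\varphi,\qquad \xi\in V,\quad \varphi\in S\otimes\sigma .
$$

\begin{lemma}[{\cite[Section 3.2]{BC}}]\label{dunkl}
The operators $T_\xi$ preserve $\QQ_m(\sigma)$.
\end{lemma}

\begin{proof}
Let $\varphi\in\QQ_m(\sigma)$. Fix $H\in\A$ and drop the subscript from
$\alpha_H,k_H,\pi_H$. We have to check that $T_\xi\varphi$ has no pole along $H$
and that $(1\otimes\pi)T_\xi\varphi$ vanishes along $H$ to order at least $k$.
The term of $T_\xi\varphi$ indexed by $H'\ne H$ has these properties, since
$\pi_{H'}\varphi\in\QQ_m(\sigma)$ and $\alpha_{H'}$ does not vanish identically
on $H$.

Let $\sigma_0$ and $\sigma_1$ be the kernel and the image of $\pi$ in $\sigma$.
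Then $\varphi=\varphi_0+\alpha^k\varphi_1$ with $\varphi_i\in S\otimes\sigma_i$.
As $\alpha^k$ is $W_H$-invariant, the remaining terms of $T_\xi\varphi$ add up to
$$
\Big(\p_\xi\varphi_0-k\alpha(\xi)\frac{\pi\varphi_0}{\alpha}\Big)
+\alpha^k\Big(\p_\xi\varphi_1+k\alpha(\xi)\frac{\varphi_1-\pi\varphi_1}{\alpha}\Big).
$$
Both numerators vanish on $H$ by \eqref{onH}. So the two brackets are polynomial
maps with values in $\sigma_0$ and $\sigma_1$ respectively, as required.
\end{proof}

For each $\sigma\in\Irr W$ choose an irreducible $W$-submodule $\sigma'$ of the
lowest non-zero homogeneous component of $\QQ_m(\sigma)$. Elements of $\sigma'$
are maps $V\to\sigma$, and evaluating them defines a non-zero homogeneous
polynomial map
$$
F=F_\sigma\colon V\to\Hom(\sigma',\sigma),\qquad F(x)u=u(x).
$$
It is equivariant, that is $F(wx)=wF(x)w^{-1}$. The operators $T_\xi$ lower the
degree by one, so they annihilate $\sigma'$ by Lemma \ref{dunkl}. In terms of $F$
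this says
\begin{equation}\label{system}
dF=F\omega .
\end{equation}

We consider the rows of this system separately. For $\tau\in\Irr W$ let $Y(\tau)$
be the space of polynomial maps $g\colon V\to\tau^*$ such that $dg=g\,\omega$.
Since $\omega$ is equivariant, $Y(\tau)$ is a $W$-submodule of $S\otimes\tau^*$.
The next statement is the key step of the paper.

\begin{proposition}\label{count}
The map $\sigma\mapsto\sigma'$ is a permutation of $\Irr W$. For every
$\sigma\in\Irr W$ we have $\dim\sigma'=\dim\sigma$ and $Y(\sigma')\cong\sigma^*$,
and $F_\sigma(x)$ is invertible for all $x\in\Vreg$.
\end{proposition}

\begin{proof}
Suppose that $g\in Y(\tau)$ vanishes at a point $x\in\Vreg$. Differentiating the
equation $dg=g\,\omega$ repeatedly, we see that all derivatives of $g$ vanish at
$x$, so $g=0$. Thus evaluation at $x$ is injective on $Y(\tau)$, and
$\dim Y(\tau)\le\dim\tau$.

On the other hand, by \eqref{system} the formula
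$\lambda\mapsto\lambda\circ F_\sigma$ defines a $W$-map $\sigma^*\to Y(\sigma')$.
It is non-zero and therefore injective. Pairwise non-isomorphic irreducible
submodules form a direct sum, so for every $\tau\in\Irr W$ we get
\begin{equation}\label{ineq}
\sum_{\sigma\colon\sigma'\cong\tau}\dim\sigma\ \le\ \dim Y(\tau)\ \le\ \dim\tau .
\end{equation}
Now sum over $\tau$. The left-hand side and the right-hand side both become the
sum of the dimensions of all irreducible $W$-modules. Hence equality holds
throughout \eqref{ineq} for every $\tau$. In particular the sum on the left is
never empty, so the map $\sigma\mapsto\sigma'$ of the finite set $\Irr W$ is
surjective, and hence bijective. Then \eqref{ineq} gives
$\dim\sigma=\dim Y(\sigma')=\dim\sigma'$.

Finally, let $x\in\Vreg$ and $\lambda\in\sigma^*$. If $\lambda\circ F_\sigma(x)=0$,
then $\lambda\circ F_\sigma=0$ by the first paragraph, and $\lambda=0$ by the
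second. So the square matrix $F_\sigma(x)$ is invertible.
\end{proof}

It remains to apply the determinant argument from the proof of Saito's criterion
\cite{Sa,Z}.

\begin{theorem}[cf.\ \cite{BC}]\label{main}
Let $\sigma\in\Irr W$. The elements of $\sigma'$ have degree $c_\sigma(m)$, and
the multiplication map $S\otimes\sigma'\to\QQ_m(\sigma)$ is an isomorphism of
$S$-modules and of $W$-modules. In particular, $\sigma'$ is the whole lowest
component of $\QQ_m(\sigma)$.
\end{theorem}

\begin{proof}
Let $\Delta_\sigma=\prod_H\alpha_H^{k_H\tr_\sigma\pi_H}$, which is a polynomial
of degree $\tr_\sigma z$. Any square matrix whose columns lie in $\QQ_m(\sigma)$
has determinant divisible by $\Delta_\sigma$. Indeed, in a basis of $\sigma$
which diagonalises $\pi_H$, at least $\tr_\sigma\pi_H$ of its rows are divisible
by $\alpha_H^{k_H}$.

Contracting \eqref{system} with the Euler vector field gives $(\deg F)F=Fz$. Hence
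$\deg F=c_{\sigma'}(m)$, and the non-zero polynomial $\det F$ has degree
$\tr_{\sigma'}z$. It is divisible by $\Delta_\sigma$, so
$$
\tr_{\sigma'}z\ge\tr_\sigma z .
$$
Since $\sigma\mapsto\sigma'$ is a permutation, summing over $\sigma$ shows that
all these inequalities are equalities. Therefore $\deg F=c_\sigma(m)$, and
$\det F$ is a non-zero scalar multiple of $\Delta_\sigma$.

Let $\varphi\in\QQ_m(\sigma)$. By Cramer's rule each entry of $F^{-1}\varphi$ is
a determinant with columns in $\QQ_m(\sigma)$ divided by $\det F$, so it is a
polynomial. Thus the columns of $F$ form a basis of $\QQ_m(\sigma)$ over $S$. The
multiplication map is clearly $W$-equivariant.
\end{proof}

Taking invariants, we recover the freeness of scalar quasi-invariants
\cite{EG,BEG,BC}.

\begin{corollary}\label{scalar}
For $\sigma\in\Irr W$ we have $\Hom_W(\sigma^*,Q_m)=\QQ_m(\sigma)^W$. This is a
free $S^W$-module with a homogeneous basis of degrees
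$c_\sigma(m)+b_i(\sigma')$, $1\le i\le\dim\sigma$. In particular, $Q_m$ is free
over $S^W$ of rank $|W|$.
\end{corollary}

\begin{proof}
We identify $\varphi\in(S\otimes\sigma)^W$ with the $W$-map $\sigma^*\to S$,
$\lambda\mapsto\lambda\circ\varphi$. Its image lies in $Q_m$ exactly when
$\alpha_H^{k_H}$ divides $(\pi_H\otimes1)\varphi$ for all $H$. Invariance gives
$(w\otimes1)\varphi=(1\otimes w^{-1})\varphi$, so
$(\pi_H\otimes1)\varphi=(1\otimes\pi_H)\varphi$. This proves the first claim. The
second follows from Theorem \ref{main} and (A), and the third from the isotypic
decomposition $Q_m\cong\bigoplus_\sigma\Hom_W(\sigma^*,Q_m)\otimes\sigma^*$.
\end{proof}

\section{Isomorphisms and free multiarrangements}\label{free}

We now take $\sigma=V$. Let $e_1,\dots,e_N$ be the basis of $V$ dual to
$x_1,\dots,x_N$, and let $\rho\colon S\otimes V\to\Der$ send $\sum f_i\otimes e_i$
to $\sum f_i\p_i$. This is an isomorphism of $S$-modules and of $W$-modules.

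\begin{theorem}[{\cite[Theorem 3.12]{AEFY}}]\label{even}
The map $\rho$ restricts to an isomorphism $\QQ_m(V)\cong\widetilde D_m$. The
$S$-module $\widetilde D_m$ has a basis of $N$ homogeneous vector fields of degree
$\frac1N\sum_Hm_Hn_H$, whose linear span is a $W$-module isomorphic to $V'$.
\end{theorem}

\begin{proof}
In $V$ the idempotent $\pi_H$ has kernel $H$, so $\pi_Hv=\alpha_H(v)v_H$ for some
vector $v_H\ne0$. Hence $(1\otimes\pi_H)\varphi=L(\alpha_H)\otimes v_H$ for
$L=\rho(\varphi)$, which proves the first claim. The rest is Theorem \ref{main}.
\end{proof}

To pass to $D_m$ we need one observation on orders of vanishing. Given $H\in\A$,
choose coordinates such that $x_1=\alpha_H$ and $x_2,\dots,x_N$ are
$W_H$-invariant. If $L$ is a $W$-invariant rational vector field, then
$L(x_1)/x_1$ and $L(x_2),\dots,L(x_N)$ are $W_H$-invariant, so they are rational
functions of $x_1^{n_H},x_2,\dots,x_N$. Therefore the orders along $H$ of the
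non-zero components of $L$ satisfy
\begin{equation}\label{orders}
\ord_HL(x_1)\equiv1,\qquad \ord_HL(x_j)\equiv0\quad(j\ge2)\pmod{n_H}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.4]{AEFY}}]\label{hom}
We have $D_m^W=\widetilde D_m^W$, and the map $\psi\mapsto\sum_i\psi(x_i)\p_i$ is
an isomorphism $\Hom_W(V^*,Q_m)\cong D_m^W$. Hence the $V^*$-isotypic component
of $Q_m$ is isomorphic to $D_m^W\otimes V^*$ as an $S^W\otimes\C W$-module.
\end{theorem}

\begin{proof}
Since $n_H$ divides $k_H$, the first claim follows from \eqref{orders}. Now
combine the first claims of Corollary \ref{scalar} and Theorem \ref{even}.
\end{proof}

Next we show that the invariant fields generate $D_m$. The proof uses the
classical description of dual bases by means of a Bezoutian (see e.g.\ \cite{SS}).

\begin{proposition}\label{generate}
The $S$-module $D_m$ is generated by $D_m^W$.
\end{proposition}

\begin{proof}
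Choose polynomials $h_{ij}$ on $V\times V$ such that
$$
y_i(x)-y_i(x')=\sum_{j=1}^Nh_{ij}(x,x')(x_j-x_j'),
$$
and write $B(x,x')=\det(h_{ij})=\sum_\nu p_\nu(x)q_\nu(x')$. We have
$h_{ij}(x,x)=\p_jy_i(x)$, so $B(x,x)=J(x)$. For $w\ne1$ and generic $x$ the matrix
$(h_{ij}(x,w^{-1}x))$ annihilates the non-zero vector $x-w^{-1}x$, so
$B(x,w^{-1}x)=0$. Thus $\sum_\nu p_\nu\,w(q_\nu)$ equals $J$ for $w=1$ and
vanishes otherwise. Consequently, for any $L\in D_m$,
$$
L=\sum_\nu p_\nu L_\nu,\qquad\text{where}\quad
L_\nu=\sum_{w\in W}w\Big(\frac{q_\nu L}{J}\Big).
$$

The rational fields $L_\nu$ are invariant, and we claim that they belong to $D_m$.
By (B) each $w(J)$ is a scalar multiple of $J$, so $JL_\nu\in D_m$. In particular
$L_\nu$ has no poles in $\Vreg$. In the coordinates attached to $H\in\A$ as above
we get, again by (B),
$$
\ord_HL_\nu(x_1)>k_H+1-n_H,\qquad \ord_HL_\nu(x_j)>-n_H\quad(j\ge2).
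$$
By \eqref{orders} these orders are at least $k_H+1$ and $0$ respectively. This
holds for every $H$, so $L_\nu\in D_m^W$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.11]{AEFY}}]\label{odd}
The module $D_m^W$ is free over $S^W$, with a homogeneous basis of degrees
$$
\frac1N\sum_{H\in\A}m_Hn_H+b_i(V'),\qquad i=1,\dots,N .
$$
Any basis of $D_m^W$ over $S^W$ is also a basis of $D_m$ over $S$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{hom} and Corollary \ref{scalar}. By
Proposition \ref{generate} the $N$ elements of a basis of $D_m^W$ generate $D_m$.
Since $D_m$ has rank $N$, they are independent over $S$.
\end{proof}

The following example shows that $V'$ may differ from $V$. This is why the count
in Proposition \ref{count} has to involve the other representations.

\begin{example}
Let $W=I_2(6)$, with mirrors $x_1=\zeta x_2$, $\zeta^6=1$. Put $m_H=1$ if
$\zeta^3=1$ and $m_H=0$ otherwise, so that $c_V(m)=3$. For $\zeta^3=1$ we have
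$2x_1^3+x_2^3-3\zeta x_1^2x_2=(x_1-\zeta x_2)^2(2x_1+\zeta x_2)$. Hence the fields
$$
(2x_1^3+x_2^3)\p_1+3x_1^2x_2\p_2,\qquad 3x_1x_2^2\p_1+(x_1^3+2x_2^3)\p_2
$$
belong to $\widetilde D_m$, and they span $\rho(V')$. Their determinant is
$2(x_1^3-x_2^3)^2=2\Delta_V$. The element $-1\in W$ fixes both fields, so
$V'\not\cong V$.
\end{example}

\section{Identification with the KZ twist}\label{twist}

For $\tau\in\Irr W$, the twist $\kz_{\pm m}(\tau)$ is the representation of $W$ on
the solutions of the KZ system $dg\pm\omega g=0$, where $g$ takes values in $\tau$
\cite{Op,BC}. By \eqref{system} the rational maps $F_\sigma^{-1}v$, $v\in\sigma$,
give all solutions of $dg+\omega g=0$ with values in $\sigma'$. So
$\kz_m(\sigma')\cong\sigma$. The notation of \cite{AEFY} is $\Phi=\kz_{-m}$, and
to match it we need $\kz_{-m}=\kz_m^{-1}$. This is a case of the additivity of
twists proved in \cite{BC}. We give a direct proof which, like Opdam's approach to
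additivity, varies the multiplicity.

\begin{proposition}\label{kz}
For $\tau\in\Irr W$, all solutions of the system $dg=\omega g$ with values in
$\tau$ are polynomial, and they form a $W$-module isomorphic to $\tau'$. In
particular, $V'\cong\kz_{-m}(V)=\Phi(V)$.
\end{proposition}

\begin{proof}
Let $s$ be a positive integer. By Proposition \ref{count} applied to the
multiplicity $sm$, there is $\sigma\in\Irr W$ such that the lowest component of
$\QQ_{sm}(\sigma)$ is isomorphic to $\tau$. Let $\mu$ be the lowest component of
$\QQ_{(s+1)m}(\sigma)$, and let $F_1\colon V\to\Hom(\tau,\sigma)$ and
$F_2\colon V\to\Hom(\mu,\sigma)$ be the two evaluation maps. Since
$\QQ_{(s+1)m}(\sigma)\subseteq\QQ_{sm}(\sigma)$, Theorem \ref{main} shows that
$G=F_1^{-1}F_2$ is a non-zero equivariant polynomial map $V\to\Hom(\mu,\tau)$,
homogeneous of degree $c_\sigma(m)$. The equations $dF_1=sF_1\omega$ and
$dF_2=(s+1)F_2\omega$ give
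\begin{equation}\label{pencil}
dG=(s+1)\,G\omega-s\,\omega G .
\end{equation}

Fix a pair $(\sigma,\mu)$ which occurs, up to isomorphism, for infinitely many $s$.
On the finite-dimensional space of equivariant homogeneous polynomial maps
$V\to\Hom(\mu,\tau)$ of degree $c_\sigma(m)$, the equation \eqref{pencil} is a
homogeneous linear system whose coefficients are polynomial in $s$. The existence
of a non-zero solution is expressed by the vanishing of minors. It holds for
infinitely many $s$, hence for all $s\in\C$.

A non-zero solution for $s=0$ gives an embedding $\tau^*\to Y(\mu)$,
$\lambda\mapsto\lambda\circ G$. So $\mu\cong\tau'$ by Proposition \ref{count}. A
non-zero solution for $s=-1$ gives an embedding $u\mapsto Gu$ of $\mu$ into the
space of polynomial solutions of $dg=\omega g$. A solution near a point of $\Vreg$
is determined by its value at that point, and $\dim\mu=\dim\tau$, so there are no
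other solutions.
\end{proof}

Thus one can replace $V'$ with $\Phi(V)$ in Theorems \ref{even} and \ref{odd},
which completes the proof of the results of \cite{AEFY} stated in the Introduction.

\section{Concluding remarks}

The integrality of $m$ enters Theorem \ref{main} only through the definition of
$\QQ_m(\sigma)$ and the rank one computation in Lemma \ref{dunkl}. The proof also
gives a simple recipe for a basis of $\widetilde D_m$: any linear basis of its
lowest component will do. It would be interesting to know whether a similar count,
with difference operators in place of $T_\xi$, gives the freeness of the extended
Catalan arrangements studied in \cite{AEFY}.

\begin{thebibliography}{99}

\bibitem{AEFY}
T. Abe, N. Enomoto, M. Feigin, M. Yoshinaga, {\em Free reflection
multiarrangements and quasi-invariants}, arXiv:2112.06738.

\bibitem{ATW}
T. Abe, H. Terao, A. Wakamiko, {\em Equivariant multiplicities of Coxeter
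arrangements and invariant bases}, Adv. Math. 230 (2012), 2364--2377.

\bibitem{BC}
Yu. Berest, O. Chalykh, {\em Quasi-invariants of complex reflection groups},
Compos. Math. 147 (2011), 965--1002.

\bibitem{BEG}
Yu. Berest, P. Etingof, V. Ginzburg, {\em Cherednik algebras and differential
operators on quasi-invariants}, Duke Math. J. 118 (2003), 279--337.

\bibitem{CV}
O.A. Chalykh, A.P. Veselov, {\em Commutative rings of partial differential
operators and Lie algebras}, Comm. Math. Phys. 126 (1990), 597--611.

\bibitem{DO}
C.F. Dunkl, E.M. Opdam, {\em Dunkl operators for complex reflection groups},
Proc. London Math. Soc. 86 (2003), 70--108.

\bibitem{EG}
P. Etingof, V. Ginzburg, {\em On $m$-quasi-invariants of a Coxeter group},
Mosc. Math. J. 2 (2002), 555--566.

\bibitem{FeiV}
M. Feigin, A.P. Veselov, {\em Quasi-invariants of Coxeter groups and $m$-harmonic
polynomials}, Int. Math. Res. Not. (2002), no. 10, 521--545.

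\bibitem{FWY}
M. Feigin, Z. Wang, M. Yoshinaga, {\em Integral expressions for derivations of
multiarrangements}, arXiv:2309.01287.

\bibitem{FV}
G. Felder, A.P. Veselov, {\em Action of Coxeter groups on $m$-harmonic polynomials
and Knizhnik--Zamolodchikov equations}, Mosc. Math. J. 3 (2003), 1269--1291.

\bibitem{GGOR}
V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, {\em On the category $\mathcal O$ for
rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

\bibitem{HMRS}
T. Hoge, T. Mano, G. R\"ohrle, C. Stump, {\em Freeness of multi-reflection
arrangements via primitive vector fields}, Adv. Math. 350 (2019), 63--96.

\bibitem{LT}
G. Lehrer, D. Taylor, {\em Unitary reflection groups}, Australian Mathematical
Society Lecture Series 20, Cambridge University Press, 2009.

\bibitem{Op}
E. Opdam, {\em Lecture notes on Dunkl operators for real and complex reflection
groups}, Mathematical Society of Japan, Tokyo, 2000.

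\bibitem{Sa}
K. Saito, {\em Theory of logarithmic differential forms and logarithmic vector
fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{SS}
G. Scheja, U. Storch, {\em \"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

\bibitem{ST}
L. Solomon, H. Terao, {\em The double Coxeter arrangement}, Comment. Math. Helv.
73 (1998), 237--258.

\bibitem{T80}
H. Terao, {\em Free arrangements of hyperplanes and unitary reflection groups},
Proc. Japan Acad. Ser. A 56 (1980), 389--392.

\bibitem{T}
H. Terao, {\em Multiderivations of Coxeter arrangements}, Invent. Math. 148
(2002), 659--674.

\bibitem{Z}
G. Ziegler, {\em Multiarrangements of hyperplanes and their freeness},
Singularities (Iowa City, 1986), Contemp. Math. 90, Amer. Math. Soc., 1989,
345--359.

\end{thebibliography}
\end{document}
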